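\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\x}{\mathbf{x}}

\begin{document}

\title{Spectral minimal graphs of given order and size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-1cm}

\begin{abstract}
A graph is almost regular if its maximum and minimum degrees differ by at most one.
Collatz and Sinogowitz [Abh. Math. Sem. Univ. Hamburg 21 (1957) 63--77] proved that the
spectral radius of a graph is at least its average degree, with equality only for regular graphs.
Hong [Discrete Math. 123 (1993) 65--74] asked whether a graph with the smallest spectral radius
among all connected graphs with $n$ vertices and $m$ edges must be almost regular.
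We prove that the answer is yes for every $n$ and every $m$.
The proof also gives the same conclusion for the signless Laplacian spectral radius.
\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple. For a vertex $v$ of a graph $G$,
let $N(v)$ be its neighborhood and $d(v)=|N(v)|$ its degree.
The largest and smallest degrees are denoted by $\Delta(G)$ and $\delta(G)$, and
$G$ is called {\em almost regular} if $\Delta(G)-\delta(G)\le 1$.
Let $A(G)$ be the adjacency matrix of $G$ and $D(G)$ the diagonal matrix of its degrees.
The {\em spectral radius} $\lambda(G)$ is the largest eigenvalue of $A(G)$.
For $n-1\le m\le\binom n2$, let $\mathcal{H}(n,m)$ be the family of connected graphs with
$n$ vertices and $m$ edges.

A basic question of spectral graph theory is how large and how small $\lambda(G)$ can be
when the order and the size of $G$ are given. The maximum is now understood.
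Rowlinson \cite{Rowlinson88} determined the graphs with $m$ edges and largest spectral radius.
Brualdi and Solheid \cite{BS86} raised the corresponding question for $\mathcal{H}(n,m)$,
and a complete answer was recently given by Stevanovi\'c \cite{Stevanovic26}.
The graphs attaining the maximum are threshold graphs, and their degrees are in general far apart.
We are concerned with the minimum, where the opposite behavior is expected.

\subsection{Background and motivation}

The first results on the minimum go back to 1957.

\begin{theorem}[Collatz--Sinogowitz \cite{CS57}]\label{thmCS}
If $G\in\mathcal{H}(n,m)$, then $\lambda(G)\ge 2m/n$, with equality if and only if $G$ is regular.
Moreover, the path is the only tree of order $n$ with minimum spectral radius.
\end{theorem}

See also Lov\'asz and Pelik\'an \cite{LP73} for the statement on trees.
Thus the graphs of minimum spectral radius in $\mathcal{H}(n,m)$ are the regular ones
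whenever $n$ divides $2m$. In 1993, Hong asked whether the degrees are as equal as possible
in all other cases too.

\begin{problem}[Hong \cite{Hong93}]\label{probHong}
Let $G$ have the minimum spectral radius in $\mathcal{H}(n,m)$. Is it true that
$\Delta(G)-\delta(G)\le 1$?
\end{problem}

The problem is included in the list of unsolved problems of Liu and Ning \cite{LN23}.
Theorem \ref{thmCS} answers it for $m=n-1$ and $m=n$, and the next case follows from
the work of Simi\'c on bicyclic graphs.

\begin{theorem}[Simi\'c \cite{Simic89}]\label{thmSimic}
Every graph with the minimum spectral radius in $\mathcal{H}(n,n+1)$ is almost regular.
\end{theorem}

More recently, Cioab\u{a}, Gupta and Marques \cite{CGM24} gave a positive answer for
very dense graphs and for several further special families of pairs $(n,m)$.
As far as we know, the general problem has remained open, even for large $n$.
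The inequality $\lambda(G)^2\ge\frac1n\sum_v d(v)^2$ of Hofmeister \cite{Hofmeister88}
supports a positive answer, since almost regular graphs minimize its right side.
It does not decide the problem, because these graphs usually do not attain equality.

\subsection{Spectral minimal graphs}

For a real number $c\ge 0$, let $\rho_c(G)$ be the largest eigenvalue of $A(G)+cD(G)$.
Then $\rho_0(G)=\lambda(G)$, and $\rho_1(G)$ is the signless Laplacian spectral radius.
Up to scaling, these matrices are the $A_\alpha$-matrices of Nikiforov \cite{Nikiforov17}
with $0\le\alpha<1$. The case $c=0$ of the following theorem settles Problem \ref{probHong}
with no restriction on $n$ or $m$.

\begin{theorem}[Main result]\label{main}
Let $c\ge 0$ and $n-1\le m\le\binom n2$. If $G$ minimizes $\rho_c$ over $\mathcal{H}(n,m)$, then
\[ \Delta(G)-\delta(G)\le 1. \]
\end{theorem}

Our approach has a parallel in spectral Tur\'an problems. Desai, Kang, Li, Ni, Tait and Wang
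\cite[Section 3]{DKLNTW22} showed that the spectral extremal graphs for intersecting cliques
have no vertex of exceptionally small degree and have a balanced partition.
They pass from approximate to exact structure by rewiring a few vertices of an extremal graph and
reusing the Perron vector of the old graph to bound the spectral radius of the new one;
see \cite{CFTZ20,TT17} for earlier arguments of this kind.
We also rewire edges and reuse the Perron vector, in order to balance the degrees.

There are two main differences. First, a test vector in the Rayleigh quotient gives a lower bound, and we
need an upper bound. We therefore record the Perron vector through its ratios along the edges,
and each end of an edge takes its ratio with it when it is moved. These ratios certify
an upper bound by the weighted incidence method of Lu and Man \cite{LM16}.
Second, the argument of \cite{DKLNTW22} starts from a stability theorem, which eventually makes
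all entries of the Perron vector nearly equal. We have no such theorem here.
In its place we use a bottleneck path from a vertex of large degree to a vertex of small degree.
Its defining property bounds the effect of each of our rewiring steps by the amount that the
path itself can absorb.

\section{Some Lemmas}\label{sec:lemmas}

From now on $c\ge0$ is fixed, and we write $\rho(G)=\rho_c(G)$.
If $G$ is connected, then by the Perron--Frobenius theorem $\rho(G)$ has a positive
eigenvector $\x$, unique up to scaling, which we call the {\em Perron vector}. It satisfies
\begin{equation}\label{eigen}
\rho(G)=\sum_{q\in N(p)}\Big(c+\frac{\x_q}{\x_p}\Big)\qquad\text{for every } p\in V(G).
\end{equation}

Each edge $pq$ gives two {\em arcs} $(p,q)$ and $(q,p)$. A {\em weighting} of $G$ is a
positive function $s$ on the arcs such that
\[ s(p,q)\,s(q,p)\ge 1\qquad\text{for every edge } pq. \]
The edge is {\em tight} if equality holds, and {\em slack} otherwise.
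We call $s(p,q)$ a {\em weight at $p$}, and we define the {\em load} of $p$ by
\[ \ell(p)=\sum_{q\in N(p)}\big(c+s(p,q)\big). \]
The {\em Perron weighting} of a connected graph is $s(p,q)=\x_q/\x_p$.
All its edges are tight, and all its loads equal $\rho(G)$ by (\ref{eigen}).
For $c=0$, the next lemma is the graph case of a criterion of Lu and Man. We include the short proof.

\begin{lemma}[cf.\ Lu--Man \cite{LM16}]\label{certificate}
Let $G$ be a connected graph with a weighting $s$ in which every load is at most $\mu$.
Then $\rho(G)\le\mu$. If $\rho(G)=\mu$, then $s$ is the Perron weighting of $G$.
\end{lemma}

\begin{proof}
Let $\x$ be the unit Perron vector. For each edge $pq$, the AM--GM inequality gives
$2\x_p\x_q\le s(p,q)\x_p^2+s(q,p)\x_q^2$, with equality only if
$s(p,q)\x_p^2=s(q,p)\x_q^2=\x_p\x_q$. Hence
\[ \rho(G)=\sum_{pq\in E(G)}\big(2\x_p\x_q+c\x_p^2+c\x_q^2\big)
\le\sum_{p\in V(G)}\ell(p)\x_p^2\le\mu, \]
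and $\rho(G)=\mu$ forces $s(p,q)=\x_q/\x_p$ on every arc.
\end{proof}

We shall move load by two operations. The first one changes only the weights.
Let $a>1$ be given, and put
\[ \theta=a-\frac1a. \]
A path $p_0p_1\ldots p_h$ with $h\ge0$ is a {\em ramp from $p_0$ to $p_h$} if
$s(p_g,p_{g+1})\ge a$ and $s(p_{g+1},p_g)\le 1/a$ for $0\le g<h$.
To {\em shift} $\tau$ along this ramp is to subtract $\tau$ from each $s(p_g,p_{g+1})$
and add $\tau$ to each $s(p_{g+1},p_g)$. If $h=0$, then nothing changes.

\begin{lemma}\label{shift}
Let $0<\tau\le\theta$. Shifting $\tau$ along a ramp from $p_0$ to $p_h$ gives a weighting, and

(1) it moves $\tau$ units of load from $p_0$ to $p_h$ and changes no other load;

(2) every decreased weight remains at least $1/a$, and every increased weight remains at most $a$;

(3) if $\tau<\theta$, then every edge of the ramp becomes slack.
\end{lemma}

\begin{proof}
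Statements (1) and (2) follow from the definitions. If an edge of the ramp has weights
$y\ge a$ and $z\le1/a$, then the product of its new weights is
\[ (y-\tau)(z+\tau)=yz+\tau(y-z-\tau)\ge 1+\tau(\theta-\tau). \]
This proves the remaining assertions.
\end{proof}

The second operation is a weighted form of the usual switching of two edges.
Let $p\ne q$ be vertices with $d(q)\le d(p)$.
A {\em pairing} is an injection $\varphi:N(q)\to N(p)$ which fixes every common neighbor of $p$
and $q$, and which maps $p$ to $q$ if $pq$ is an edge. A pairing exists because $d(q)\le d(p)$.
Let $v\in N(q)$ and $v'=\varphi(v)$. The {\em exchange at $v$} is defined as follows.
If $v=p$, we interchange $s(p,q)$ and $s(q,p)$. Otherwise we replace the edges $qv$ and $pv'$
by $pv$ and $qv'$, with new weights
\[ s'(p,v)=s(q,v),\qquad s'(v,p)=s(v,q),\qquad s'(q,v')=s(p,v'),\qquad s'(v',q)=s(v',p). \]

\begin{lemma}\label{exchange}
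The exchange at $v$ gives a simple graph with the same degrees, together with a weighting.
It moves $s(q,v)-s(p,v')$ units of load from $q$ to $p$ and changes no other load.
If the old graph is connected and has a path from $p$ to $q$ containing neither $qv$ nor $pv'$,
then the new graph is connected.
\end{lemma}

\begin{proof}
The two weights of an edge stay together, and every vertex other than $p$ and $q$ keeps its
weights. This proves the statements on the weighting and the loads.
If $v=p$, or if $v$ is a common neighbor of $p$ and $q$, then the graph does not change.
Otherwise $v\notin N(p)\cup\{p\}$, and $v'\notin N(q)\cup\{q\}$ because $\varphi$ is injective.
So the new graph is simple and has the same degrees. The given path from $p$ to $q$ survives,
and hence the ends of each deleted edge are still joined by a walk.
\end{proof}

Given the Perron vector $\x$, we call a path {\em descending} if $\x$ strictly decreases along it.

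\begin{lemma}\label{descending}
Let $G$ be a connected graph with $\Delta(G)-\delta(G)\ge2$. Then there are an integer $k$ and
a descending path from a vertex of degree at least $k+1$ to a vertex of degree at most $k-1$.
\end{lemma}

\begin{proof}
Put $\sigma=\rho(G)/(1+c)$. By (\ref{eigen}), every vertex $p$ satisfies
\begin{equation}\label{sign}
\sum_{q\in N(p)}\Big(\frac{\x_q}{\x_p}-1\Big)=(1+c)\big(\sigma-d(p)\big).
\end{equation}
Suppose first that $\delta(G)\le\lfloor\sigma\rfloor-1$. Start at a vertex of minimum degree,
and move to a neighbor with a larger entry as long as possible. By (\ref{sign}), at least one
move is made. The last vertex has a neighbor with a smaller entry and none with a larger entry,
so its degree exceeds $\sigma$ by (\ref{sign}). The reversed path is as required, with
$k=\lfloor\sigma\rfloor$.

In the remaining case $\Delta(G)\ge\lfloor\sigma\rfloor+2$. Start at a vertex of maximum degree,
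and move to a neighbor with a smaller entry as long as possible. In the same way, the last
vertex has degree less than $\sigma$, and we take $k=\lfloor\sigma\rfloor+1$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Throughout this section, $G$ is a connected graph on a set $V$ of $n$ vertices with
$\Delta(G)-\delta(G)\ge2$. We write $\rho=\rho(G)$. The symbol $\x$ always refers to the
Perron vector of $G$, also when we work in other graphs on $V$.
Take $k$ from Lemma \ref{descending}, and put
\[ H=\{v\in V: d_G(v)\ge k+1\},\qquad L=\{v\in V: d_G(v)\le k-1\}. \]
The {\em slope} of an edge $pq$ of $G$ with $\x_p\ge\x_q$ is $\x_p/\x_q$.
Among all descending paths from $H$ to $L$, choose one whose smallest slope is as large as possible,
and let $a$ be this slope. Then $a>1$. Ramps and the number $\theta=a-1/a$ will refer to this value of $a$.

We shall transfer one unit of degree from $H$ to $L$ without increasing $\rho$.
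The argument has four steps.

\begin{itemize}
\item[$\spadesuit$]
We split $V$ into an upper part containing $H$ and a lower part containing $L$, and we choose a
path $P$ from $H$ to $L$ that passes between the parts once; see Lemma \ref{structure}.

\item[$\heartsuit$]
We move the end of one edge from the first vertex of $P$ to the last.
The first vertex then has too little load and the last has too much; see Lemma \ref{initial}.

\item[$\clubsuit$]
A small error can be passed to the next vertex of $P$, and large errors can be reduced by an exchange.
In the end the remaining errors cancel along $P$; see Lemmas \ref{advance} and \ref{final}.

\item[$\diamondsuit$]
If the new graph is almost regular, then one more exchange rules out equality;
see Lemma \ref{compare}.
\end{itemize}

\begin{lemma}[Bottleneck structure]\label{structure}
There are a partition $V=U\cup W$ and a descending path
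\[ P=u_0u_1\ldots u_r\,w_t\ldots w_1w_0\qquad (r,t\ge0) \]
in $G$, with all $u_i\in U$ and all $w_j\in W$, such that

(1) $u_0\in H\subseteq U$ and $w_0\in L\subseteq W$;

(2) every edge of $P$ has slope at least $a$, and $u_rw_t$ has slope exactly $a$;

(3) if $p\in U$, $pq\in E(G)$ and $\x_p>a\x_q$, then $q\in U\setminus\{u_0\}$.
\end{lemma}

\begin{proof}
Call a descending path {\em steep} if all its edges have slope greater than $a$.
A single vertex counts as a steep path. Let $U$ be the set of vertices that can be reached
from $H$ by a steep path, and let $W=V\setminus U$. Then $H\subseteq U$, and $L\subseteq W$ by
the maximality of $a$.

Take a descending path from $H$ to $L$ with all slopes at least $a$. Let $u$ be its last vertex in $U$,
and let $w_t,\ldots,w_0$ be the vertices after $u$. The edge $uw_t$ has slope exactly $a$,
because $w_t\notin U$. Among the vertices of $H$ from which there is a steep path to $u$,
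choose $u_0$ with the largest entry of $\x$, and let $u_0\ldots u_r$ be such a path, where $u_r=u$.
This defines $P$ and proves (1) and (2).

In (3), a steep path from some $h\in H$ to $p$ extends to $q$, so $q\in U$.
If $q=u_0$, then this path extends further to $u$, and $\x_h>\x_{u_0}$.
This contradicts the choice of $u_0$.
\end{proof}

Define the target degrees by $d'(u_0)=d_G(u_0)-1$, $d'(w_0)=d_G(w_0)+1$, and $d'(v)=d_G(v)$ for
all other vertices. By Lemma \ref{structure}(1),
\begin{equation}\label{degrees}
d'(q)\le k\le d'(p)\qquad\text{for all } p\in U \text{ and } q\in W.
\end{equation}
For $0\le i\le r$ and $0\le j\le t$, let $P_{ij}$ be the subpath of $P$ from $u_i$ to $w_j$.
An {\em $(i,j)$-state} is a pair $(F,s)$ with the following properties.

\begin{itemize}
\item[(S1)] $F$ is a connected graph on $V$ with degrees $d'$, and $s$ is a weighting of $F$.

\item[(S2)] If $p\in U$ and $s(p,q)<1/a$, then $q\in U$ and $\x_q<\x_p$.\\
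If $p\in W$ and $s(p,q)>a$, then $q\in W$ and $\x_q>\x_p$.

\item[(S3)] $F$ contains $P_{ij}$, and $s(p,q)=\x_q/\x_p$ on both arcs of every edge of $P_{ij}$.

\item[(S4)] The vertices outside $P_{ij}$ have load $\rho$, the vertices $u_i,\ldots,u_r$ have load
at most $\rho$, and the vertices $w_j,\ldots,w_t$ have load at least $\rho$.
The sum of all loads is at most $n\rho$.

\item[(S5)] The {\em deficit} $\alpha=\rho-\ell(u_i)$ and the {\em excess} $\beta=\ell(w_j)-\rho$ are positive.
\end{itemize}

A change of weights on a fixed graph preserves (S2) provided that every decreased weight at a vertex
of $U$ remains at least $1/a$, and every increased weight at a vertex of $W$ remains at most $a$.
In particular, the shifts of Lemma \ref{shift} preserve (S2). We use these facts without further mention.

\begin{lemma}\label{initial}
There is a $(0,0)$-state.
\end{lemma}

\begin{proof}
The set $N_G(u_0)\setminus(N_G(w_0)\cup\{w_0\})$ has at least $d_G(u_0)-d_G(w_0)\ge2$ elements.
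Choose a vertex $v$ in it such that $u_0v$ is not an edge of $P$, and let $F=G-u_0v+w_0v$.
This graph is simple and has degrees $d'$. It contains $P$, and so it is connected.
Keep the Perron weighting of $G$ on the old edges, and put
\[ s(w_0,v)=\frac{\x_v}{\x_{u_0}},\qquad s(v,w_0)=\frac{\x_{u_0}}{\x_v}. \]
Then (S1), (S3), (S4) and (S5) hold, with $\alpha=\beta=c+\x_v/\x_{u_0}$.

On the old edges, (S2) follows from Lemma \ref{structure}(3). The same statement handles the new edge.
If $\x_v>a\x_{u_0}$, then $v\in W$ and $\x_v>\x_{w_0}$, as required for the arc $(w_0,v)$,
while the arc $(v,w_0)$ starts in $W$ and has weight less than $a$.
If $\x_{u_0}>a\x_v$, then $v\in U$, $s(v,w_0)>1/a$ and $s(w_0,v)<a$, so (S2) requires nothing.
In the remaining case both new weights lie in $[1/a,a]$.
\end{proof}

Write $u_{r+1}=w_t$ and $w_{t+1}=u_r$, and define
\[ \alpha_i=a-\frac{\x_{u_{i+1}}}{\x_{u_i}}\quad(0\le i\le r),\qquad
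\beta_j=\frac{\x_{w_{j+1}}}{\x_{w_j}}-\frac1a\quad(0\le j\le t). \]
Lemma \ref{structure}(2) gives
\begin{equation}\label{thresholds}
\alpha_i\ge\theta,\qquad \beta_j\ge\theta,\qquad \alpha_r=\beta_t=\theta.
\end{equation}

\begin{lemma}\label{advance}
Let $(F,s)$ be an $(i,j)$-state with deficit $\alpha$ and excess $\beta$.

(1) If $i<r$ and $\alpha\le\alpha_i$, then there is an $(i+1,j)$-state.

(2) If $j<t$ and $\beta\le\beta_j$, then there is an $(i,j+1)$-state.
\end{lemma}

\begin{proof}
(1) Let $b\ge a$ be the slope of $u_iu_{i+1}$, so that $\alpha\le a-1/b$.
Change $s(u_i,u_{i+1})$ from $1/b$ to $1/b+\alpha$, and change $s(u_{i+1},u_i)$ from $b$ to $b-\alpha$.
The product of the new weights is $1+\alpha(b-1/b-\alpha)\ge1$.
Also $b-\alpha\ge b+1/b-a\ge1/a$, so (S2) is preserved.
The load of $u_i$ becomes $\rho$, and the load of $u_{i+1}$ decreases by $\alpha>0$.
We obtain an $(i+1,j)$-state.

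(2) Let $b\ge a$ be the slope of $w_jw_{j+1}$, so that $b-\beta\ge1/a$.
Change $s(w_j,w_{j+1})$ from $b$ to $b-\beta$, and change $s(w_{j+1},w_j)$ from $1/b$ to $1/(b-\beta)$.
The edge stays tight, and $1/(b-\beta)\le a$, so (S2) is preserved.
The load of $w_j$ becomes $\rho$, and the load of $w_{j+1}$ increases by
\[ \frac1{b-\beta}-\frac1b=\frac{\beta}{b(b-\beta)}\in(0,\beta]. \]
Thus the sum of the loads does not increase, and we obtain an $(i,j+1)$-state.
\end{proof}

We call an $(i,j)$-state {\em final} if $j=t$ and $\beta\le\min\{\alpha,\theta\}$.
The next lemma is the main step of the proof.

\begin{lemma}\label{final}
There is a final state.
\end{lemma}

\begin{proof}
Suppose that there is none. By Lemma \ref{initial}, we may choose $(i,j)$ such that an
$(i,j)$-state exists and $i+j$ is as large as possible.

\medskip
\noindent{\bfseries Claim 1.} Every $(i,j)$-state satisfies $\alpha>\alpha_i$ and $\beta>\beta_j$.
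\medskip

If $i<r$, then $\alpha>\alpha_i\ge\theta$ by Lemma \ref{advance}(1).
If $i=r$, then $u_r$ is the only vertex with load less than $\rho$, so $\alpha\ge\beta$ by (S4).
In both cases $\alpha\ge\min\{\beta,\theta\}$.
If $j<t$, then $\beta>\beta_j$ by Lemma \ref{advance}(2).
If $j=t$, then $\beta>\theta=\beta_t$, since otherwise the state would be final.
Lastly, for $i=r$ we now get $\alpha\ge\beta>\theta=\alpha_r$. This proves Claim 1.

\medskip

By Claim 1, replacing (S5) by $\alpha\ge\alpha_i$ and $\beta\ge\beta_j$ does not change the set
of $(i,j)$-states. For a fixed graph $F$, condition (S2) says that certain weights are at least $1/a$
and certain others are at most $a$. By (S4) every weight is at most $n\rho$, and hence every weight
is at least $1/(n\rho)$. So for each of the finitely many graphs $F$, the weightings that give
an $(i,j)$-state form a compact set. We can therefore fix an $(i,j)$-state $(F,s)$ with
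\[ \alpha+\beta \text{ as small as possible}. \]
Note that $\alpha>\theta$ and $\beta>\theta$ by (\ref{thresholds}). Hence (S5) is preserved
when $\alpha$ or $\beta$ decreases by at most $\theta$.

We build two paths in $F$, using no edge of $P_{ij}$. The path $Q_U$ starts at $u_i$ and follows arcs of
weight less than $1/a$. The path $Q_W$ starts at $w_j$ and follows arcs of weight greater than $a$.
Each of them stops when it arrives at another vertex of $P_{ij}$, or when no such arc is available.
By (S2), $Q_U$ stays in $U$ and $\x$ decreases along it, while $Q_W$ stays in $W$ and $\x$ increases
along it. So both are indeed paths, possibly with no edges.
Let $p\in U$ and $q\in W$ be their last vertices.
The two weights of an edge have product at least $1$, so the reverse of $Q_U$ is a ramp from $p$ to $u_i$.

\medskip
\noindent{\bfseries Claim 2.} Every edge incident with a vertex of $Q_W$ is tight.
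In particular, $Q_W$ is a ramp from $w_j$ to $q$.
\medskip

Otherwise, let $y$ be the first vertex of $Q_W$ that is incident with a slack edge $yz$.
The part of $Q_W$ from $w_j$ to $y$ consists of tight edges, so it is a ramp.
The edge $yz$ lies neither on this ramp nor, by (S3), on $P_{ij}$.
For a small $\varepsilon>0$, shift $\varepsilon$ along the ramp and subtract $\varepsilon$ from $s(y,z)$.
We still have a weighting. The load of $w_j$ decreases by $\varepsilon$, and all other loads are unchanged.
This is an $(i,j)$-state with smaller $\alpha+\beta$, and the contradiction proves Claim 2.

\medskip
\noindent{\bfseries Claim 3.} The path $Q_U$ meets $P_{ij}$ only in $u_i$, and $Q_W$ meets $P_{ij}$ only in $w_j$.
\medskip

If $p=u_h$ with $h>i$, shift $\theta$ from $p$ to $u_i$ along the reverse of $Q_U$.
This decreases $\ell(u_h)$, which (S4) allows, and it decreases $\alpha$ by $\theta$.
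If $q=w_h$ with $h>j$, shift $\theta$ from $w_j$ to $q$ along $Q_W$.
This increases $\ell(w_h)$, which (S4) allows, and it decreases $\beta$ by $\theta$.
In either case the sum of the loads is unchanged, and we get an $(i,j)$-state with smaller
$\alpha+\beta$. This proves Claim 3.

\medskip

Thus $R=Q_U\cup P_{ij}\cup Q_W$ is a path with ends $p$ and $q$.
To compare the weights at its ends, let $s^*$ agree with $s$ except that
\[ s^*(u_i,u_{i+1})=a,\qquad s^*(w_j,w_{j+1})=1/a. \]
By the stopping rule and Claim 2, the following hold.

\begin{itemize}
\item[(i)] All values of $s^*$ at $p$ are at least $1/a$, and the one on the edge of $R$ is at least $a$.
\item[(ii)] All values of $s^*$ at $q$ are at most $a$, and the one on the edge of $R$ is at most $1/a$.
\end{itemize}

Moreover,
\begin{equation}\label{gap}
\sum_{z\in N_F(p)}\big(c+\min\{a,s^*(p,z)\}\big)<\rho\le\sum_{z\in N_F(q)}\big(c+s^*(q,z)\big).
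\end{equation}
Indeed, if $p=u_i$, then the left side is at most $\rho-\alpha+\alpha_i<\rho$.
If $p\ne u_i$, then $\ell(p)=\rho$, and the weight at $p$ on the last edge of $Q_U$ is strictly
greater than $a$. The right side equals $\rho+\beta-\beta_j>\rho$ if $q=w_j$, and it equals
$\ell(q)=\rho$ otherwise.

By (\ref{degrees}), there is a pairing $\varphi:N_F(q)\to N_F(p)$.
If $s^*(q,z)\le s^*(p,\varphi(z))$ for every $z\in N_F(q)$, then by (ii) the right side of
(\ref{gap}) is at most the left side, which is false.
So there are $v\in N_F(q)$ and $v'=\varphi(v)$ with
\begin{equation}\label{pair}
\frac1a\le s^*(p,v')<s^*(q,v)\le a.
\end{equation}
By (i) and (ii), neither $pv'$ nor $qv$ is an edge of $R$. In particular, $s^*=s$ on the two arcs in
(\ref{pair}), and
\[ \tau:=s(q,v)-s(p,v')\in(0,\theta]. \]
Perform the exchange at $v$. Then shift $\tau$ from $p$ to $u_i$ along the reverse of $Q_U$,
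and shift $\tau$ from $w_j$ to $q$ along $Q_W$.
By Lemmas \ref{shift} and \ref{exchange}, the result satisfies (S1) and (S3), and the total effect
on the loads is to move $\tau$ units from $w_j$ to $u_i$. So (S4) and (S5) hold as well.

It remains to check (S2) on the exchanged edges. Their weights at $p$ and $q$ lie in $[1/a,a]$
by (\ref{pair}), which suffices if $v=p$. Suppose that $v\ne p$.
The edge $qv$ was tight by Claim 2, so the new arc $(v,p)$ has weight $1/s(q,v)\in[1/a,a]$.
The new arc $(v',q)$ has weight $s(v',p)\ge1/s(p,v')>1/a$, so (S2) requires nothing of it if $v'\in U$.
If $v'\in W$, then $s(v',p)\le a$ by (S2) for the old state, because $p\notin W$.
Again nothing is required.

We have found an $(i,j)$-state in which $\alpha+\beta$ is smaller by $2\tau$.
This contradiction proves the lemma.
\end{proof}

\begin{lemma}\label{compare}
There is a connected graph $G'$ on $V$ with degrees $d'$ and $\rho(G')\le\rho$.
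If $\max_v d'(v)-\min_v d'(v)\le1$, then $G'$ can be chosen with $\rho(G')<\rho$.
\end{lemma}

\begin{proof}
Take a final $(i,t)$-state with graph $F$. By (S3), the path $w_tu_r\ldots u_i$ is a ramp.
Shift $\beta$ along it, and denote the new weighting by $s$.
Since $\beta\le\alpha$, all loads are now at most $\rho$, and (S2) still holds.
Lemma \ref{certificate} gives $\rho(F)\le\rho$, which proves the first assertion.

For the second, we may assume that $F$ is almost regular and $\rho(F)=\rho$.
By Lemma \ref{certificate}, we then have $s(y,z)=\x'_z/\x'_y$ on every arc, where $\x'$ is the
Perron vector of $F$. So all edges are tight and all loads equal $\rho$.
Lemma \ref{shift}(3) now forces $\beta=\theta$. As $u_rw_t$ has slope $a$ in $G$, it follows that
\[ s(u_r,w_t)=a,\qquad s(w_t,u_r)=1/a. \]
Since $F$ is almost regular, one of the following cases occurs.

\medskip
\noindent{\bfseries Case 1.} $\delta(F)\ge k$.
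From $u_r$, follow arcs of weight at most $1/a$ as long as possible, ending at $p$.
From $w_t$, follow arcs of weight greater than $a$ as long as possible, ending at $q$.
By (S2) we have $q\in W$, so $d'(q)\le k\le d'(p)$.
All weights at $p$ are greater than $1/a$, and all weights at $q$ are at most $a$.

\medskip
\noindent{\bfseries Case 2.} $\Delta(F)\le k$.
From $u_r$, follow arcs of weight less than $1/a$ as long as possible, ending at $p$.
From $w_t$, follow arcs of weight at least $a$ as long as possible, ending at $q$.
By (S2) we have $p\in U$, so $d'(q)\le k\le d'(p)$.
All weights at $p$ are at least $1/a$, and all weights at $q$ are less than $a$.

\medskip

In both cases $\x'$ strictly decreases along the first walk and strictly increases along the second.
So the walks terminate, and together with $u_rw_t$ they form a ramp $R$ from $p$ to $q$ with at least one edge.
In particular, $p$ has a weight at least $a$, and $q$ has a weight at most $1/a$.
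The latter is not a weight at $p$ in Case 1, and the former is not a weight at $q$ in Case 2.
Hence the multisets of weights at $p$ and at $q$ are different.

Let $\varphi:N_F(q)\to N_F(p)$ be a pairing. If $s(q,z)\le s(p,\varphi(z))$ for all $z\in N_F(q)$,
then $\ell(p)=\ell(q)$ forces $\varphi$ to be a bijection that preserves the weights, which is impossible.
So there are $v\in N_F(q)$ and $v'=\varphi(v)$ with
\[ \frac1a\le s(p,v')<s(q,v)\le a, \]
and one of the two outer inequalities is strict. Therefore neither $pv'$ nor $qv$ lies on $R$, and
$\tau=s(q,v)-s(p,v')$ satisfies $0<\tau<\theta$.
Perform the exchange at $v$, and then shift $\tau$ from $p$ to $q$ along $R$.
By Lemmas \ref{shift} and \ref{exchange}, we obtain a connected graph $G'$ with degrees $d'$
and a weighting in which all loads equal $\rho$ and the edges of $R$ are slack.
This is not the Perron weighting of $G'$, so $\rho(G')<\rho$ by Lemma \ref{certificate}.
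\end{proof}

\medskip
\noindent{\bfseries Proof of Theorem \ref{main}.}
Let $G_0\in\mathcal{H}(n,m)$ be a graph that is not almost regular.
As long as $G_h$ is not almost regular, apply Lemma \ref{compare} with $G=G_h$, and let
$G_{h+1}\in\mathcal{H}(n,m)$ be the resulting graph.
Each step decreases the sum of the squares of the degrees by $2(d_G(u_0)-d_G(w_0)-1)\ge2$.
So the process ends at an almost regular graph $G_N$ with $N\ge1$.
The second assertion of Lemma \ref{compare} applies to the last step, and we get
\[ \rho(G_N)<\rho(G_{N-1})\le\cdots\le\rho(G_0). \]
Hence $G_0$ does not minimize $\rho_c$ over $\mathcal{H}(n,m)$.
\qed

\section{Concluding remarks}

Theorem \ref{main} becomes false if disconnected graphs are admitted.
Every graph with $7$ vertices and $4$ edges contains a path on three vertices, so its spectral radius
is at least $\sqrt2$. The disjoint union of two such paths and an isolated vertex attains this value,
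and it has vertices of degrees $0$ and $2$.

Write $2m=dn+h$ with integers $d$ and $0\le h<n$. By Theorem \ref{main}, a graph of minimum spectral
radius in $\mathcal{H}(n,m)$ has exactly $h$ vertices of degree $d+1$ and $n-h$ vertices of degree $d$.
The theorem does not say how these two classes are joined, and we have not determined the value of the
minimum. If $f$ edges join the two classes, then the Rayleigh quotient of a vector with entries $y$ on
the first class and $1$ on the second gives
\[ \lambda(G)\ge\max_{y>0}\frac{(d+1)hy^2+d(n-h)-f(y-1)^2}{hy^2+n-h}. \]
The right side is nonincreasing in $f$. This suggests the following question.

\medskip
\noindent
{\bf Problem.}
{\it Let $G$ have the minimum spectral radius in $\mathcal{H}(n,m)$. Among the almost regular graphs in
$\mathcal{H}(n,m)$, does $G$ have the largest number of edges joining vertices of different degrees?}
\medskip

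\end{document}
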